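# Beyond the second eigenvalue of the $p$-Laplacian: a mountain pass formula for $\lambda_3$, dependence on the index for $k\ge4$, and optimal sets in $\mathbb R^n$

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $n\ge2$ and $1<p<\infty$, and let $A\subset\mathbb R^n$ be $p$-quasi-open with $0<|A|<\infty$. Write
$$E(u)=\int|\nabla u|^p,\qquad R(u)=\frac{E(u)}{\|u\|_p^p},\qquad M(A)=\{u\in W_0^{1,p}(A):\|u\|_p=1\}.$$

Odd maps are always assumed continuous. A compact metric space $Z$ with a free involution $z\mapsto-z$ has three standard indices, all zero if $Z=\emptyset$:

- the *Krasnoselskii genus* $\iota_G(Z)$, the least $k$ for which there is an odd map $Z\to S^{k-1}$;
- the *cohomological index* $\iota_H(Z)$, the largest $k$ with $\omega^{k-1}\ne0$, where $\omega\in\check H^1(Z/\pm;\mathbb Z_2)$ is the class of the double cover;
- the *cogenus* $\iota_S(Z)$, the largest $k$ for which there is an odd map $S^{k-1}\to Z$.

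Each index $\iota$ gives a sequence of eigenvalues of the Dirichlet $p$-Laplacian:
$$\lambda_k(A)=\inf\Big\{\max_KE:\ K\subset M(A)\text{ compact and symmetric},\ \iota(K)\ge k\Big\}.$$
When the index matters we write $\lambda_k^G$, $\lambda_k^H$, $\lambda_k^S$. The last are the Drábek–Robinson eigenvalues [DR]. One has
$$\lambda_k^G\le\lambda_k^H\le\lambda_k^S.\tag{1}$$

### Previously known results

Let $u_1\ge0$ minimise $E$ on $M(A)$. The main theorem of Fusco, Mukherjee and Zhang [FMZ, Theorem 1.1] states that the second eigenvalue is
$$\lambda_2(A)=\min\Big\{\max_tE(\gamma(t)):\ \gamma\in C([0,1],M(A)),\ \gamma(0)=u_1,\ \gamma(1)=-u_1\Big\}.\tag{2}$$
For open sets, with an infimum, this is due to [CFG] and [BF].

The three numbers in (1) agree if $k\le2$ or $p=2$. For $k\ge3$ and $p\ne2$, the best general comparison I know of is (1) itself; see [PAO, Proposition 4.7] and the 2026 paper [Bo]. I know of no earlier example of strict inequality.

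From (2), [FMZ, Theorem 1.2] deduces that monotone functionals $F(\lambda_1,\lambda_2)$ have minimisers among quasi-open subsets of a bounded box with given volume. Degiovanni and Mazzoleni [DM, Theorem 1.3] extended this to $F(\lambda_1,\dots,\lambda_k)$ in a box of finite measure, for indices including $\iota_G$ and $\iota_H$. They describe the removal of the box as "a difficult open problem". For $p=2$ it was solved by Bucur [Bu] and by Mazzoleni and Pratelli [MP].

### New results

Define
$$\mathcal N(A)=\{u\in W_0^{1,p}(A):u^+\ne0,\ u^-\ne0\},\qquad \Phi(u)=\max\{R(u^+),R(u^-)\}.$$
The *suspension* $\Sigma Z$ is $Z\times[-1,1]$ with each end collapsed to a point, and with the involution $[z,t]\mapsto[-z,-t]$. We set $\Sigma\emptyset=S^0$.

**Theorem A.** *Let $1<p<\infty$, and let $A$ be $p$-quasi-open with $0<|A|<\infty$.*

*(i) For every $k\ge2$ and each of the three indices,*
$$\lambda_k(A)=\inf\Big\{\max_L\Phi:\ L\subset\mathcal N(A)\text{ compact and symmetric},\ \iota(\Sigma L)\ge k\Big\}.$$

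*(ii) The third eigenvalue is independent of the index and is a mountain pass level:*
$$\lambda_3^G(A)=\lambda_3^H(A)=\lambda_3^S(A)=\inf\Big\{\max_t\Phi(\gamma(t)):\ \gamma\in C([0,1],\mathcal N(A)),\ \gamma(1)=-\gamma(0)\Big\}.$$

*(iii) One has $\lambda_3(A)=\min_{\mathcal C}\sup_{\mathcal C}\Phi$, the minimum being taken over all nonempty symmetric sets $\mathcal C\subset\mathcal N(A)$ that are compact and connected in $L^p$.*

The case $k=2$ of (i) yields (2) for the minimax eigenvalue $\lambda_2$, with an explicit optimal path (see the end of Section 3). Independence of the index stops exactly at $k=3$.

**Theorem B.** *Let $k\ge4$ and $n\ge8$. There are smooth, bounded, connected open sets $D_1,D_2\subset\mathbb R^n$ and a number $\theta>1$ such that, for all sufficiently large $p$,*
$$\lambda_k^H(D_1)\ge\theta^p\lambda_k^G(D_1),\qquad \lambda_k^S(D_2)\ge\theta^p\lambda_k^H(D_2).$$
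*A set $D_1$ with the first property exists for every $n\ge6$.*

Finally, we solve the problem of Degiovanni and Mazzoleni.

**Theorem C.** *Fix $1<p<\infty$, $k\ge1$ and one of the three indices. Let $F:(0,\infty)^k\to\mathbb R$ be lower semicontinuous and nondecreasing in each variable. Then*
$$\min\{F(\lambda_1(A),\dots,\lambda_k(A)):\ A\subset\mathbb R^n\ p\text{-quasi-open},\ |A|=1\}$$
*has a solution whose diameter and perimeter are at most $C(n,p,k)$.*

*If moreover $F(x)<F(y)$ whenever $x_j<y_j$ for all $j$, then every solution is bounded up to a null set and has perimeter at most $C(n,p,k)$.*

I do not claim that the infimum in Theorem A(ii) is attained by a path. Theorem B leaves open the dimensions $2\le n\le5$ and the remaining exponents $p\neq2$.

## 2. Preliminaries

We use the following standard topological facts.

- An odd map $Z\to Z'$ forces $\iota(Z)\le\iota(Z')$, and $\iota(S^{k-1})=k$.
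- $\iota_H(\Sigma Z)=\iota_H(Z)+1$ [PAO, Proposition 2.12].
- An odd self-map of a sphere has odd degree (Borsuk).

The space $W_0^{1,p}(A)$ consists of the functions in $W^{1,p}(\mathbb R^n)$ whose quasi-continuous representative vanishes quasi-everywhere (q.e.) outside $A$. We always use these representatives. An a.e. inequality between them holds q.e., and their positivity sets are quasi-open. The lattice operations are continuous in $W^{1,p}$, and $W_0^{1,p}(A)$ embeds compactly in $L^p$. Also $\lambda_k(tA)=t^{-p}\lambda_k(A)$.

The next lemma is a Schauder projection argument, as in [DM, Section 3].

**Lemma 1.** *Let $Z=\{u\in M(A):E(u)\le\mu\}$ and $0<\eta<1$. Let $K$ be a compact symmetric subset of the unit sphere of $L^p(\mathbb R^n)$ with $\iota(K)\ge k$. If every point of $K$ has $L^p$-distance less than $\eta$ from $Z$, then $\lambda_k(A)\le(1-\eta)^{-p}\mu$.*

*Proof.* Choose a finite symmetric set $\{z_i\}\subset Z$ whose open $\eta$-balls cover $K$. For $u\in K$ put
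$$\phi_i(u)=(\eta-\|u-z_i\|_p)^+,\qquad \Pi u=\frac{\sum_i\phi_i(u)z_i}{\sum_i\phi_i(u)}.$$
Then $\Pi$ is an odd map into a finite-dimensional subspace of $W_0^{1,p}(A)$. By convexity, $E(\Pi u)\le\mu$ and $\|\Pi u-u\|_p<\eta$. The set $\{\Pi u/\|\Pi u\|_p:u\in K\}$ is admissible for $\lambda_k(A)$ and gives the bound. ∎

## 3. Proof of Theorem A

We construct odd maps in both directions between the sublevel sets of $E$ and the suspended sublevel sets of $\Phi$. The first map combines the path through $u^\pm$ used in [CFG] with the hidden convexity of $E$; for the latter see [BK].

**Lemma 2.** *For every nonempty compact symmetric $L\subset\mathcal N(A)$ there is an odd map $\Gamma:\Sigma L\to M(A)$ with $\Gamma[u,\pm1]=\pm u_1$ and $E(\Gamma[u,t])\le\Phi(u)$. The same holds if compactness and continuity refer to the $L^p$ topology.*

*Proof.* For nonnegative $f,g\in W_0^{1,p}(A)$ let $h=(f^p+g^p)^{1/p}\in W_0^{1,p}(A)$. On $\{h>0\}$ we have
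$$\nabla h=(f/h)^{p-1}\nabla f+(g/h)^{p-1}\nabla g,$$
and all three gradients vanish a.e. on $\{h=0\}$. Hölder's inequality gives
$$|\nabla h|^p\le|\nabla f|^p+|\nabla g|^p.\tag{3}$$

The map $(f,g)\mapsto h$ is clearly continuous in $L^p$. It is also continuous in $W^{1,p}$. Indeed, let $(f_j,g_j)\to(f,g)$, and pass to a subsequence along which the functions and their gradients converge a.e. and are dominated in $L^p$. Then $\nabla h_j\to\nabla h$ a.e.: on $\{h>0\}$ by the formula, and on $\{h=0\}$ by (3). Dominated convergence applies by (3).

For $u\in L$ set $a=u^+/\|u^+\|_p$ and $b=u^-/\|u^-\|_p$. Define
$$\Gamma[u,t]=\begin{cases}
\big((2-2t)a^p+(2t-1)u_1^p\big)^{1/p},&\tfrac12\le t\le1,\\[2pt]
(\tfrac12+t)^{1/p}a-(\tfrac12-t)^{1/p}b,&|t|\le\tfrac12,\\[2pt]
-\big((2+2t)b^p+(-2t-1)u_1^p\big)^{1/p},&-1\le t\le-\tfrac12.
\end{cases}$$
This map is continuous and takes values in $M(A)$. It is odd because replacing $u$ by $-u$ exchanges $a$ and $b$. By (3) and $ab=0$, its energy is at most a convex combination of $E(a)$, $E(b)$ and $E(u_1)$. Each of these is at most $\Phi(u)$. ∎

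**Lemma 3.** *Let $K\subset M(A)$ be compact and symmetric, with $E<\lambda$ on $K$. Then there are a compact symmetric set $L\subset\{u\in\mathcal N(A):\Phi(u)<\lambda\}$ and an odd map $K\to\Sigma L$.*

*Proof.* Put $\alpha(u)=\big(\lambda\|u^+\|_p^p-E(u^+)\big)^+$. On $K$ we have
$$\alpha(u)+\alpha(-u)\ge\lambda-E(u)>0.$$
Hence
$$\tau(u)=\frac{\alpha(u)-\alpha(-u)}{\alpha(u)+\alpha(-u)}$$
is continuous and odd on $K$. Let $L=\{u\in K:|\tau(u)|\le1/2\}$. For $u\in L$ both $\alpha(u)$ and $\alpha(-u)$ are positive, so $u\in\mathcal N(A)$ and $\Phi(u)<\lambda$.

Send $u\in L$ to $[u,2\tau(u)]$, send $\{\tau\ge1/2\}$ to the upper pole, and send $\{\tau\le-1/2\}$ to the lower pole. These definitions agree on the overlaps of the three closed sets, so they define an odd map. ∎

**Proof of (i).** If $\iota(\Sigma L)\ge k\ge2$, then $L\ne\emptyset$ and $\Gamma(\Sigma L)$ is admissible for $\lambda_k(A)$. Thus $\lambda_k(A)\le\max_L\Phi$.

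Conversely, let $\lambda>\lambda_k(A)$. Lemma 3, applied to an admissible $K$ on which $E<\lambda$, gives a set $L$ with $\iota(\Sigma L)\ge k$ and $\max_L\Phi<\lambda$. ∎

**Proof of (ii).** Call the infimum $c$. An admissible path $\gamma$, followed by $-\gamma$, defines an odd map from $S^1$ onto a compact symmetric set $L\subset\mathcal N(A)$. Its suspension is an odd map $S^2\to\Sigma L$. By (i), $\lambda_3^S\le c$.

Now let $\lambda>\lambda_3^G$, and put $U=\{u\in\mathcal N(A):\Phi(u)<\lambda\}$. By (i), $U$ contains a compact symmetric set $L$ with $\iota_G(\Sigma L)\ge3$. The set $U$ is open in $W_0^{1,p}(A)$, so its path components are open.

Suppose that no path in $U$ joins a point to its negative. Then the components come in pairs $V\ne-V$. Assigning opposite signs to the two members of each pair gives an odd map $L\to S^0$. Its suspension is an odd map $\Sigma L\to S^1$, contradicting $\iota_G(\Sigma L)\ge3$.

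Hence $c<\lambda$. It follows that $c\le\lambda_3^G$, and (1) finishes the proof. ∎

**Proof of (iii).** If $\mathcal C$ is admissible, then the double cover $\mathcal C\to\mathcal C/\pm$ is nontrivial. Hence $\iota_H(\mathcal C)\ge2$ and $\iota_H(\Sigma\mathcal C)\ge3$. Apply Lemma 1 to $K=\Gamma(\Sigma\mathcal C)$, using the $L^p$ version of Lemma 2, and let $\eta\to0$. This gives $\lambda_3\le\sup_{\mathcal C}\Phi$.

For the converse, compact embedding and weak lower semicontinuity show that the sets
$$\mathcal N_\mu=\{u\in\mathcal N(A):\|u^+\|_p=\|u^-\|_p=1,\ \Phi(u)\le\mu\}$$
are compact in $L^p$. Normalising $u^+$ and $u^-$ is an odd map that preserves $\Phi$. So (ii) provides nonempty symmetric compact connected sets $\mathcal C_j\subset\mathcal N_{\lambda_3+1/j}$. By Blaschke's selection theorem, a subsequence converges in the Hausdorff distance of $L^p$. The limit is a nonempty symmetric compact connected subset of $\mathcal N_{\lambda_3}$. ∎

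*The case $k=2$.* We have $\iota(\Sigma L)\ge2$ exactly when $L\ne\emptyset$. Thus (i) says that $\lambda_2=\inf\Phi$. Since the sets $\mathcal N_\mu$ are compact, the infimum is attained at some $u$. The path $t\mapsto\Gamma[u,t]$ joins $-u_1$ to $u_1$ with energy at most $\lambda_2$. Any path joining these points, together with its negative, is admissible for $\lambda_2$. This gives (2).

## 4. Proof of Theorem B

It is classical that the indices can differ on abstract spaces with involution; see [CF]. We show that such differences occur in sublevel sets of $E$, using the limit $p\to\infty$ of [JLM].

For a nonempty compact symmetric $Y\subset S^{n-1}$, identify the $m$-fold suspension with
$$\Sigma^mY=\{(sy,t):\ y\in Y,\ s\ge0,\ t\in\mathbb R^m,\ s^2+|t|^2=1\}.$$

**Proposition 4.** *Let $Y\subset S^{n-1}$ be a nonempty symmetric compact smooth submanifold without boundary, and let $m\ge1$. There are a smooth bounded connected open set $D\subset\mathbb R^n$ and numbers $1<\sigma_1<\sigma_2$ such that, for all large $p$, there exist odd maps*
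$$\Sigma^mY\to\{u\in M(D):E(u)\le\sigma_1^p\},\qquad \{u\in M(D):E(u)\le\sigma_2^p\}\to\Sigma^mY.$$
*Consequently $\lambda_k(D)\le\sigma_1^p$ if $\iota(\Sigma^mY)\ge k$, and $\lambda_k(D)\ge\sigma_2^p$ otherwise.*

*Proof.* **Step 1: the limit problem.** Put $z_j=4je_1$ for $1\le j\le m-1$, and let
$$X=Y\cup\{z_1,\dots,z_{m-1}\},\qquad \Omega=\{x:\operatorname{dist}(x,X)<1\}.$$

If $B(x,1)\subset\Omega$, then $x\in X$. Indeed, the ball is connected, so either it lies in some $B(z_j,1)$ and $x=z_j$, or it lies in
$$\{\operatorname{dist}(\cdot,Y)<1\}\subset B(0,2)\setminus\{0\}.$$
In the second case $|x|=1$ and $\operatorname{dist}(2x,Y)\le1$, which forces $x\in Y$.

Let $\mathcal L$ be the set of $1$-Lipschitz functions $u$ on $\mathbb R^n$ that vanish outside $\Omega$ and satisfy $\|u\|_\infty\ge1$. By the preceding observation, each $u\in\mathcal L$ satisfies $|u|\ge1$ at some point of $X$.

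**Step 2: an odd map near $\mathcal L$.** Fix $0<\varepsilon<1/4$ so small that the nearest-point projection $\pi$ onto $Y$ is defined and continuous within distance $8\sqrt\varepsilon$ of $Y$. This projection is odd. Let $\mathcal U$ be the set of continuous functions at uniform distance less than $\varepsilon$ from $\mathcal L$. For $v\in\mathcal U$ put
$$g_\pm=(\pm v-1+\varepsilon)^+,\qquad \alpha_\pm=\int_Yg_\pm,$$
where the integrals use the Riemannian measure of $Y$.

Suppose $y,y'\in Y$ satisfy $g_+(y)>0$ and $g_-(y')>0$. Comparing $v$ with a nearby $1$-Lipschitz function gives $|y-y'|>2-4\varepsilon$. The parallelogram law then gives $|y+y'|<4\sqrt\varepsilon$.

Thus, if $\alpha_+\alpha_->0$, all such points $y$ and $-y'$ lie within $8\sqrt\varepsilon$ of one point of $Y$. So does their average
$$\xi(v)=\frac1{2\alpha_+}\int_Yy\,g_+(y)-\frac1{2\alpha_-}\int_Yy\,g_-(y).$$
Define
$$\Psi(v)=\big(\alpha_+\alpha_-\,\pi(\xi(v)),\ \alpha_+-\alpha_-,\ v(z_1),\dots,v(z_{m-1})\big)\in\mathbb R^n\times\mathbb R^m,$$
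where the first entry is $0$ if $\alpha_+\alpha_-=0$. The map $\Psi$ is odd, and continuous for the uniform norm.

By Step 1, $|v|>1-\varepsilon$ somewhere on $X$. Hence either $\alpha_++\alpha_->0$ or some $v(z_j)\ne0$, and in both cases $\Psi(v)\ne0$. Therefore $\Psi/|\Psi|$ is an odd map $\mathcal U\to\Sigma^mY$.

**Step 3: the domain.** Fix an open ball $B_*\supset\overline\Omega$. For $0<\delta<1/n$ choose a finite $\delta$-dense subset $P_\delta$ of $B_*\setminus\Omega$. Remove from $B_*$ pairwise disjoint closed balls of radius less than $\delta$, contained in $B_*$ and centred at the points of $P_\delta$. The resulting set $D_\delta$ is smooth and connected, and it contains $B(x,1-\delta)$ for every $x\in X$.

We claim that for some $\delta$ and all $p\ge1/\delta$,
$$\{u\in M(D_\delta):\|\nabla u\|_p\le(1-\delta)^{-3}\}\subset\mathcal U.\tag{4}$$
Otherwise there are $\delta_j\to0$, $p_j\to\infty$ and corresponding functions $v_j\notin\mathcal U$. For each fixed $q>n$, Hölder's inequality gives
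$$\limsup_j\|\nabla v_j\|_q\le|B_*|^{1/q}.$$
By Morrey's embedding, a subsequence converges uniformly to a function $u$. It satisfies $\|\nabla u\|_q\le|B_*|^{1/q}$ for all $q>n$, so it is $1$-Lipschitz.

The function $u$ vanishes outside $\Omega$, since $v_j$ vanishes on $P_{\delta_j}$ and outside $B_*$. Also $\|u\|_\infty\ge1$, since $1\le|B_*|^{1/p_j}\|v_j\|_\infty$. Thus $u\in\mathcal L$, contradicting $v_j\notin\mathcal U$.

Fix $\delta$ as in (4), and set $D=D_\delta$, $r=1-\delta$, $\sigma_1=r^{-2}$, $\sigma_2=r^{-3}$. Step 2, (4) and Morrey's embedding give the second map in the statement.

**Step 4: the first map.** For $x\in X$ let $c_x=(r-|\cdot-x|)^+\in W_0^{1,p}(D)$. The quotient $R(c_x)$ is independent of $x$, and $R(c_x)^{1/p}\to1/r$ as $p\to\infty$. So $R(c_x)\le\sigma_1^p$ for large $p$.

Let $D'=D\cap B(0,2)$. For $y\in Y$ the functions $c_y$ and $c_{-y}$ have disjoint supports. Hence $y\mapsto c_y-c_{-y}$ is an odd map $Y\to\mathcal N(D')$, and $\Phi\le\sigma_1^p$ on its image. Lemma 2 gives an odd map $h:\Sigma Y\to M(D')$ with $E\circ h\le\sigma_1^p$.

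On $\Sigma^mY=\Sigma^{m-1}(\Sigma Y)$ consider the odd map
$$(s\zeta,t)\mapsto s\,h(\zeta)+\sum_{j=1}^{m-1}t_jc_{z_j}.$$
The summands have disjoint supports, so the sum is nonzero and has $R\le\sigma_1^p$. Normalising it in $L^p$ gives the first map. ∎

We apply this to two orbits of $SO(3)$. Let $(a,b,c)$ range over the positively oriented orthonormal frames of $\mathbb R^3$. Identify the traceless symmetric $3\times3$ matrices, with the Frobenius norm, with $\mathbb R^5$. Put
$$Y_1=\Big\{\tfrac1{\sqrt2}(a,b)\Big\}\subset S^5,\qquad Y_2=\Big\{\tfrac1{\sqrt3}(a,\ bc^T+cb^T)\Big\}\subset S^7.$$

**Lemma 5.** *The manifolds $Y_1$ and $Y_2$ are symmetric, and for every $m\ge1$,*
$$\iota_H(\Sigma^mY_1)<m+3\le\iota_G(\Sigma^mY_1),\qquad \iota_S(\Sigma^mY_2)<m+3\le\iota_H(\Sigma^mY_2).$$

*Proof.* Take as base points those given by the standard frame, and use the double cover $S^3\to SO(3)$.

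For $Y_1$ the stabiliser is trivial, and $\operatorname{diag}(-1,-1,1)$ sends the base point to its negative. Hence $Y_1$ is symmetric, $Y_1\cong S^3/\mathbb Z_2$, and $Y_1/\pm\cong S^3/\mathbb Z_4$.

For $Y_2$ the stabiliser is $\{I,\operatorname{diag}(1,-1,-1)\}$, and $\operatorname{diag}(-1,1,-1)$ sends the base point to its negative. Hence $Y_2$ is symmetric, $Y_2\cong S^3/\mathbb Z_4$, and $Y_2/\pm\cong S^3/Q_8$, where $Q_8$ is the quaternion group.

In particular, both $Y_i$ are connected and $H_1(Y_i;\mathbb Q)=H_2(Y_i;\mathbb Q)=0$.

*Cohomological index.* View $\omega$ as a nonzero homomorphism $\pi_1(Y_i/\pm)\to\mathbb Z_2$. Its square is its Bockstein, so $\omega^2=0$ if and only if $\omega$ lifts to a homomorphism into $\mathbb Z_4$. A lift exists when $\pi_1=\mathbb Z_4$. No lift exists when $\pi_1=Q_8$, whose abelianisation is $\mathbb Z_2^2$. Thus $\iota_H(Y_1)=2$ and $\iota_H(Y_2)\ge3$. Each suspension adds one to $\iota_H$.

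*Genus of $\Sigma^mY_1$.* Since $Y_1$ is path connected, there is an odd map $S^1\to Y_1$, and hence an odd map $S^{m+1}\to\Sigma^mY_1$. Suppose there were an odd map $\Sigma^mY_1\to S^{m+1}$. The composition would have degree zero, because
$$H_{m+1}(\Sigma^mY_1;\mathbb Q)=H_1(Y_1;\mathbb Q)=0.$$
This contradicts Borsuk's theorem, so $\iota_G(\Sigma^mY_1)\ge m+3$.

*Cogenus of $\Sigma^mY_2$.* The coordinate $a$ gives an odd map $Y_2\to S^2$, and hence an odd map $\Sigma^mY_2\to S^{m+2}$. Since
$$H_{m+2}(\Sigma^mY_2;\mathbb Q)=H_2(Y_2;\mathbb Q)=0,$$
the same argument excludes an odd map $S^{m+2}\to\Sigma^mY_2$. So $\iota_S(\Sigma^mY_2)\le m+2$. ∎

Theorem B follows by applying Proposition 4 to $Y_1$ and $Y_2$, viewed in $S^{n-1}$, with $m=k-3$. Take for $\theta$ the smaller of the two ratios $\sigma_2/\sigma_1$. ∎

## 5. Proof of Theorem C

For $p=2$, the papers [Bu, BM] obtain geometric control through a volume-penalised torsion problem, and they compare eigenvalues by linear spectral theory. We use the same kind of penalised problem. The linear comparison is replaced by the truncation inequality (7) below.

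Put $\kappa=n/(n-1)$. If $|A|=1$, Sobolev's inequality gives
$$\|\varphi\|_p\le\|\varphi\|_{\kappa p}\le C\|\nabla\varphi\|_p\qquad\text{for }\varphi\in W_0^{1,p}(A).\tag{5}$$
In particular $\lambda_1(A)\ge\ell$ for some $\ell=\ell(n,p)>0$.

### 5.1. Reduction to bounded eigenvalues

For $p=2$, a bound of the following kind appears in [MP].

**Lemma 6.** *$\lambda_k^S(A)\le2k(1+4pk)^p\lambda_1(A)$.*

*Proof.* Assume $k\ge2$ and rescale so that $\lambda_1(A)=1$. The function $\rho(t)=\int u_1(t,x')^p\,dx'$ satisfies $\int\rho=1$ and $\int|\rho'|\le p$. Hence $\rho\le p$.

Divide $\mathbb R$ into intervals $I_1,\dots,I_k$ with $\int_{I_i}\rho=1/k$, and put
$$\phi_i(x)=\min\{1,\,4pk\operatorname{dist}(x_1,\mathbb R\setminus I_i)\}.$$
Then $\|\phi_iu_1\|_p^p\ge1/(2k)$ and $\|\nabla(\phi_iu_1)\|_p\le1+4pk$. These $k$ functions are nonzero on disjoint sets. The $L^p$ unit sphere of their span gives the bound. ∎

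Let $B^\circ$ be a ball of volume one, and set
$$\Lambda=1+2k(1+4pk)^p\lambda_k^S(B^\circ).$$
Then $\ell\le\lambda_k(B^\circ)<\Lambda$, and Lemma 6 gives
$$\lambda_k(A)\ge\Lambda\quad\Longrightarrow\quad\lambda_j(B^\circ)<\lambda_j(A)\ \text{ for all }j\le k.\tag{6}$$
From now on, constants $C$ depend only on $n,p,k$, and constants $C_q$ may also depend on $q$.

### 5.2. Uniformly bounded competitors

**Lemma 7.** *Let $|A|=1$, $v\in W_0^{1,p}(A)$ and $f\in L^q(A)$, where $p\le q<\infty$ and $q>n(p-1)$. Suppose that $g_t=(|v|-t)^+$ satisfies $E(g_t)\le\int|f|^{p-1}g_t$ for all $t\ge0$. Then $\|v\|_\infty\le C_q\|f\|_q$.*

*Proof.* This is Stampacchia's argument. We may assume $f\neq0$. Let $d(t)=|\{|v|>t\}|$ and $I(t)=\int g_t$, so that $I'=-d$ a.e. By (5) and Hölder's inequality,
$$\|g_t\|_{\kappa p}^{p-1}\le C\|f\|_q^{p-1}d(t)^{1-\frac1{\kappa p}-\frac{p-1}q}.$$
Another application of Hölder's inequality gives
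$$I(t)\le b\,d(t)^\sigma,\qquad b=C\|f\|_q,\qquad\sigma=1+\frac1{n(p-1)}-\frac1q>1.$$
Thus $(I/b)^{1-1/\sigma}$ is at most $1$ at $t=0$, and its derivative is at most $-(1-1/\sigma)/b$ as long as $I>0$. Hence $I(t)=0$ for $t\ge b\sigma/(\sigma-1)$. ∎

The next lemma uses inverse iteration; compare [DL].

**Lemma 8.** *There is $N=N(n,p,k)$ with the following property. If $|A|=1$, there is an odd map $T:M(A)\to M(A)$ such that $E(Tu)\le E(u)$ for all $u$, and $\|Tu\|_\infty\le N$ whenever $E(u)\le\Lambda$.*

*Proof.* For $u\in M(A)$ let $v\in W_0^{1,p}(A)$ be the weak solution of $-\Delta_pv=|u|^{p-2}u$. The map $u\mapsto v$ is odd, and it is continuous by the standard monotonicity inequalities for $\Delta_p$ [FMZ, Appendix]. Testing with $v$ and with $u$ gives
$$E(v)\le\|v\|_p,\qquad 1\le E(v)^{p-1}E(u).$$
Hence $R(v)\le\|v\|_p^{1-p}\le E(u)$. So the odd map $T_0u=v/\|v\|_p$ does not increase $E$. If $E(u)\le\Lambda$, then also $|T_0u|\le\Lambda^{1/(p-1)}|v|$.

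Suppose $u\in L^q$ with $p\le q<\infty$. Let $v_s$ be the truncation of $v$ at $\pm s$. Test the equation with $|v_s|^{q-p}v_s$ and apply (5) to $|v_s|^{q/p}$. This gives
$$\|v_s\|_{\kappa q}^q\le C_q\int|u|^{p-1}|v_s|^{q-p+1}\le C_q\|u\|_q^{p-1}\|v_s\|_{\kappa q}^{q-p+1}.$$
Letting $s\to\infty$ yields $\|v\|_{\kappa q}\le C_q\|u\|_q$.

If also $q>n(p-1)$, then testing with $\operatorname{sgn}(v)(|v|-t)^+$ and using Lemma 7 gives $\|v\|_\infty\le C_q\|u\|_q$. It therefore suffices to take $T=T_0^{\,i+1}$, where $i\ge0$ is an integer with $\kappa^ip>n(p-1)$. ∎

### 5.3. Replacing a set by a bounded one

**Proposition 9.** *There are $c_0,C>0$, depending only on $n,p,k$, with the following property. If $|A|=1$ and $\lambda_k(A)<\Lambda$, there is $0\le w\in W_0^{1,p}(A)$ such that, with $A_w=\{w>0\}$:*

*(a) $E(w)\le C$, $|A_w|\ge1/C$, $\operatorname{Per}(A_w)\le C$, and $\operatorname{supp}w$ is covered by at most $C$ balls of radius $4$.*

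*(b) For every $j\le k$ and $\eta>0$ there is a compact symmetric $K\subset M(A_w)$ with $\iota(K)\ge j$, all of whose elements satisfy*
$$|u|\le Cw,\qquad |A_w|^{p/n}E(u)\le\lambda_j(A)+\eta-c_0(1-|A_w|).$$

*Proof.* Set
$$\vartheta=\min\{1,p/n\},\qquad c_0=\frac{\vartheta\ell}2,\qquad c=(2\Lambda)^{1/(p-1)}N,\qquad\varepsilon=\frac{c_0}{pc^p}.$$
By the direct method, the functional
$$J(z)=\frac1pE(z)-\int z+\varepsilon|\{z>0\}|$$
has a minimiser $w$ among the nonnegative $z\in W_0^{1,p}(A)$. We take a representative that vanishes outside $A\cap\operatorname{supp}w$. From $J(w)\le0$ and (5) we get $E(w)+\|w\|_1\le C$. Put $\delta=1-|A_w|$.

**Step 1: truncation.** Let $u\in M(A)$ satisfy $E(u)\le\Lambda$ and $|u|\le N$. Define
$$\Theta u=\max\{-cw,\min\{u,cw\}\}\in W_0^{1,p}(A_w),\qquad z=\max\{w,|u|/c\}.$$
The map $\Theta$ is continuous and odd. The functions $|\Theta u|$ and $cz$ are the minimum and the maximum of $|u|$ and $cw$. Therefore
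$$E(\Theta u)+c^pE(z)=E(u)+c^pE(w),\qquad |u|-|\Theta u|=c(z-w).$$
Multiply the inequality $J(w)\le J(z)$ by $pc^p$ and use $|\{z>0\}|\le1$. We obtain
$$E(\Theta u)+pc^{p-1}\int(|u|-|\Theta u|)\le E(u)+c_0\delta.$$
Also
$$0\le1-\|\Theta u\|_p^p\le pN^{p-1}\int(|u|-|\Theta u|).$$
By the choice of $c$, it follows that
$$E(\Theta u)+2\Lambda\big(1-\|\Theta u\|_p^p\big)\le E(u)+c_0\delta=:\mu.\tag{7}$$

Since $\mu\le3\Lambda/2$, inequality (7) gives $\|\Theta u\|_p^p\ge1/4$ and $E(\Theta u)\le\mu\|\Theta u\|_p^p$. Using $(1-\delta)^{p/n}\le1-\vartheta\delta$ and $E(u)\ge\ell$, we conclude that
$$|A_w|^{p/n}R(\Theta u)\le(1-\vartheta\delta)(E(u)+c_0\delta)\le E(u)-c_0\delta.$$

Now take a set admissible for $\lambda_j(A)$ on which $E\le\min\{\Lambda,\lambda_j(A)+\eta\}$. Apply $T$, then $\Theta$, and normalise in $L^p$. The image satisfies (b). Moreover, $1/4\le\|\Theta u\|_p^p\le N^p|A_w|$ gives the lower bound on $|A_w|$.

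**Step 2: sup bound and perimeter.** Comparing $w$ with $\min\{w,t\}$ gives $E((w-t)^+)\le p\int(w-t)^+$. Hence $w\le C$ by Lemma 7.

Comparing $w$ with $(w-t)^+$, for $t>0$, gives
$$\frac1p\int_{\{0<w\le t\}}|\nabla w|^p+\varepsilon|\{0<w\le t\}|\le\int\min\{w,t\}\le t.$$
Since $|\nabla w|\le|\nabla w|^p+1$, it follows that
$$\int|\nabla\min\{w/t,1\}|\le p+1/\varepsilon.$$
As $t\to0$, the functions $\min\{w/t,1\}$ converge in $L^1$ to $\mathbf 1_{A_w}$. Hence $\operatorname{Per}(A_w)\le p+1/\varepsilon$.

**Step 3: covering the support.** Fix $x\in\mathbb R^n$. For $1\le r\le2$ put
$$y(r)=\int_{B(x,r)}w,\qquad e(r)=\int_{B(x,r)}\big(|\nabla w|^p+\mathbf 1_{A_w}\big).$$
For $1\le r<s\le2$ choose a Lipschitz function $0\le\zeta\le1$ with $\zeta=1$ on $B(x,r)$, $\zeta=0$ outside $B(x,s)$, and $|\nabla\zeta|\le1/(s-r)$. By convexity, $z=(1-\zeta^p)w$ satisfies
$$|\nabla z|^p\le(1-\zeta^p)|\nabla w|^p+p^pw^p|\nabla\zeta|^p.$$
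Thus $J(w)\le J(z)$ yields
$$\frac1p\int\zeta^p|\nabla w|^p+\varepsilon|A_w\cap B(x,r)|\le p^{p-1}\int w^p|\nabla\zeta|^p+\int\zeta^pw.$$
Since $w\le C$, we get $e(r)\le C(s-r)^{-p}y(s)$.

On the other hand, Hölder's inequality and the embedding $W^{1,1}(B(x,r))\subset L^\kappa(B(x,r))$ give
$$y(r)\le C|A_w\cap B(x,r)|^{1/n}\int_{B(x,r)}(|\nabla w|+w)\le Ce(r)^{1+1/n}.$$
Therefore the numbers $y_i=y(1+2^{-i})$ satisfy
$$y_{i+1}\le C_1b^iy_i^{1+1/n},\qquad b=2^{p(1+1/n)},\quad C_1=C_1(n,p,k).$$
If $y_0\le\eta_0:=C_1^{-n}b^{-n^2}$, induction gives $y_i\le\eta_0b^{-ni}$, and so $w=0$ a.e. in $B(x,1)$.

Consequently $\int_{B(x,2)}w>\eta_0$ for every $x\in\operatorname{supp}w$. A subset of $\operatorname{supp}w$ whose points are at mutual distance at least $4$ thus has at most $\|w\|_1/\eta_0$ elements. A maximal such subset provides the covering. ∎

**Moving the pieces together.** Enlarge the covering balls to radius $5$. Their union has a bounded number of components, each of bounded diameter, and it contains $\operatorname{supp}w$ as a compact subset. Translate these components to disjoint positions inside a ball $B(0,\rho)$ with $\rho=\rho(n,p,k)$. Translate the corresponding pieces of $w$, and of the functions in (b), in the same way.

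This preserves norms, energies, indices, volume, perimeter and the inequality $|u|\le Cw$. So, if we drop the requirement $A_w\subset A$, we may assume in Proposition 9 that $\operatorname{supp}w\subset B(0,\rho)$.

By (a) and (b), the set $\widehat A=|A_w|^{-1/n}A_w$ then has volume one, has diameter and perimeter at most $C$, and satisfies
$$\lambda_j(\widehat A)\le\lambda_j(A)-c_0(1-|A_w|)\qquad\text{for all }j\le k.\tag{8}$$

### 5.4. Conclusion

Let $(A_h)$ be a minimising sequence. By (6) we may assume $\lambda_k(A_h)<\Lambda$. Passing to a subsequence, $\lambda_j(A_h)\to l_j\in[\ell,\Lambda]$ for each $j\le k$.

Apply Proposition 9 to $A_h$ with $\eta=1/h$, and move the pieces into $B(0,\rho)$. This gives functions $w_h$ and sets $K_{h,j}$. Along a further subsequence, $w_h\to w$ weakly in $W^{1,p}$, strongly in $L^p$ and a.e., and $|A_{w_h}|\to\beta>0$. The set $A_w=\{w>0\}$ is quasi-open, and $|A_w|\le\beta$ by Fatou's lemma.

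Fix $j\le k$ and put $\mu_j=\beta^{-p/n}l_j$. Any functions $u_h\in K_{h,j}$, chosen along any subsequence, are bounded in $W^{1,p}$ and supported in $B(0,\rho)$. A further subsequence converges in $L^p$ to a function $u\in W^{1,p}(\mathbb R^n)$ with
$$\|u\|_p=1,\qquad E(u)\le\mu_j,\qquad |u|\le Cw\ \text{ a.e.}$$
The last inequality then holds q.e., so $u\in M(A_w)$. In particular $|A_w|>0$, and
$$\sup_{v\in K_{h,j}}\operatorname{dist}_{L^p}\big(v,\{u\in M(A_w):E(u)\le\mu_j\}\big)\longrightarrow0.$$
Lemma 1 now gives $\lambda_j(A_w)\le\mu_j$.

The set $A^*=|A_w|^{-1/n}A_w$ therefore has volume one and satisfies $\lambda_j(A^*)\le l_j$ for all $j\le k$. Since $F$ is nondecreasing and lower semicontinuous, $A^*$ is a minimiser.

If $\lambda_k(A^*)\ge\Lambda$, then $B^\circ$ is also a minimiser by (6). Otherwise $\widehat{A^*}$ is a minimiser by (8). In either case there is a minimiser with diameter and perimeter at most $C$.

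Finally, suppose that $F$ has the strict monotonicity property, and let $A$ be any minimiser. By (6), $\lambda_k(A)<\Lambda$. Let $A_w\subset A$ be the set given by Proposition 9, before its pieces are moved. By (8) and minimality, $|A_w|=1$. Thus $A$ agrees up to a null set with $A_w$, which is bounded and has perimeter at most $C$. ∎
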